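\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lr}{\leftrightarrow}

\begin{document}
\title{Infinitely many knot complements geometrically bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
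\noindent We build infinitely many pairwise incommensurable hyperbolic knot complements in the $3$-sphere, each of which \emph{geometrically bounds} a complete, finite volume hyperbolic $4$-manifold. To our knowledge, the figure-eight knot was the only previous example. We also build infinitely many hyperbolic knot complements which are \emph{geodesically embedded} but do not bound. All these knots are assembled from five explicit tangles, glued along totally geodesic twelve-punctured spheres.
\end{abstract}

\section{Introduction}

Let $M$ be an orientable, complete hyperbolic $3$-manifold of finite volume. We say that $M$ \emph{geometrically bounds} if some orientable, complete, finite volume hyperbolic $4$-manifold has totally geodesic boundary isometric to $M$. Long and Reid showed that this property is restrictive in the compact setting \cite{LR1}, and that it has examples in every dimension \cite{LR2}.

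The first link complement known to bound was found by Slavich \cite{Sl0}, and Martelli added the Borromean rings \cite{Mar}. Slavich then proved that the complement of the figure-eight knot bounds \cite{Sl}. In the opposite direction, Kolpakov, Reid and Riolo found an obstruction in the shape of the cusps, which rules out infinitely many twist knots \cite{KRR}.

A weaker requirement is that $M$ be \emph{geodesically embedded}, that is, isometric to an embedded totally geodesic hypersurface of an orientable, complete, finite volume hyperbolic $4$-manifold. Kolpakov, Reid and Slavich proved this for a large class of arithmetic manifolds, including all manifold covers of Bianchi orbifolds \cite{KRS}. Kolpakov, Riolo and Slavich extended the result to many manifolds glued from arithmetic pieces \cite{KRiS}, in the manner of Gromov and Piatetski-Shapiro \cite{GPS}. These theorems give plenty of geometric boundaries, but they have not produced another knot. The figure-eight is the only arithmetic knot \cite{Reid}, and as far as we know no other hyperbolic knot complement has been shown even to embed geodesically.

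Our main result is the following:

\begin{teo}\label{teo:main}
There are infinitely many pairwise incommensurable hyperbolic knot complements in $S^3$ which geometrically bound.
\end{teo}

The same construction shows that embedding and bounding are different properties for knots. For one-cusped manifolds in general this was shown in \cite{KRR}, using the sibling of the figure-eight knot complement.

\begin{teo}\label{teo:second}
There are infinitely many hyperbolic knot complements in $S^3$ which are geodesically embedded but do not geometrically bound.
\end{teo}

The closest construction to ours is due to Chesebro and DeBlois \cite{CD2}. They glue tangles along totally geodesic four-punctured spheres, reglue by isometries of these spheres, and tell commensurability classes apart by cusp shapes. The results are links with two components. We work with the five-fold cyclic cover of their sphere, which has the symmetries of the icosahedron. The main difficulty is to find a tangle bounded by this sphere whose strings do not simply join antipodal punctures. Once we have one, an icosahedral rotation merges all the strings into a knot.

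In Section \ref{sec:polyhedra} we introduce five Coxeter polyhedra and encode by permutations the manifolds which they tessellate. Section \ref{sec:tangles} describes the tangles. In Section \ref{sec:embedding} we prove that every orientable manifold glued from such pieces is geodesically embedded. This follows the strategy of \cite{KRiS}, but needs its own proof because one of our polyhedra is not arithmetic. The knots are assembled in Section \ref{sec:knots}.

\section{Five Coxeter polyhedra}\label{sec:polyhedra}

We use the upper half-space model of $\HH^3$, with horizontal coordinates $(\xi,\eta)$ and height $t$. A plane and the reflection in it are denoted by the same letter. Maps are composed from right to left. Let $A$ be the unit hemisphere centred at the origin, and set
\[ B=\{\xi=0\},\qquad C=\{\xi=1/2\},\qquad F=\{\eta=0\}. \]

\begin{defn}
For $p=3,5$ set $\ell=2\cos(\pi/p)$ and $T=\{\eta=\ell/2\}$. The polyhedron $Q_p$ is the region above $A$ and over the rectangle $[0,1/2]\times[0,\ell/2]$.

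The polyhedra $Q'_2,Q'_7,Q'_{11}$ are the regions above $A$ and above a second unit hemisphere $A'$, and over the rectangle $[0,1/2]\times[0,\ell]$. The number $\ell$ and the centre of $A'$ are given in Table \ref{tab:poly}. For these polyhedra we set $F'=\{\eta=\ell\}$.

The faces lying in $F$ and $F'$ are called \emph{free}.
\end{defn}

\begin{table}[htbp]
\[
\begin{array}{c|c|c|c|c|c}
 & \ell & \text{centre of }A' & \text{third generator} & r & p\\ \hline
Q_3 & 1 & & \tau=TB & x\tau & 3\\
Q_5 & (1+\sqrt5)/2 & & \tau=TB & x\tau & 5\\
Q'_2 & \sqrt2 & (0,\ell) & x'=A'B & xx' & 2\\
Q'_7 & \sqrt7/2 & (1/2,\ell) & x'=A'C & xmx' & 2\\
Q'_{11} & \sqrt{11}/2 & (1/2,\ell) & x'=A'C & xmx' & 3
\end{array}
\]
\caption{The five polyhedra. In each case $r$ equals $AT$ or $AA'$ and has order $p$.}\label{tab:poly}
\end{table}

Each of $A,A'$ is orthogonal to one of $B,C$ and meets the other at angle $\pi/3$. The hemisphere $A$ meets $T$ or $A'$ at angle $\pi/p$. A free face is orthogonal to all the faces it meets. In every case the open unit discs under the hemispheres cover the rectangle. So these are Coxeter polyhedra of finite volume, with the single ideal vertex $\infty$.

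Let $W$ be the group generated by the reflections in the faces which are not free, and $W^+$ its orientation-preserving subgroup. The group $W^+$ is generated by $m=BC$, $x=AB$ and the third generator in Table \ref{tab:poly}. The relations are
\begin{equation}\label{eq:relations}
x^2=(xm)^3=r^p=1,\qquad\text{and either}\quad \tau^2=(\tau m)^2=1\quad\text{or}\quad x'^2=(x'm)^3=1 .
\end{equation}
The $W$-translates of the polyhedron fill a convex set $\widetilde P\subset\HH^3$, bounded by the translates of $F$ and $F'$.

\begin{defn}
Let $W^+$ act transitively on a finite set, whose elements we call \emph{darts}. Suppose that whenever $w^n=1$ is one of the relations (\ref{eq:relations}), all cycles of $w$ have length $n$. Let $\Gamma$ be the stabiliser of a dart. We call $P=\widetilde P/\Gamma$ a \emph{piece}.
\end{defn}

Every element of finite order in $W^+$ is conjugate to a power of one of these $w$, so $\Gamma$ is torsion-free. Hence $P$ is an orientable hyperbolic manifold of finite volume with totally geodesic boundary. Its geometry can be read from the darts:
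\begin{enumerate}
\item The groups $\langle m,x\rangle$ and $\langle m,x'\rangle$ act on $F$ and $F'$ as the modular group. Their orbits on the darts correspond to the components of $\partial P$. Each component is a union of ideal triangles. The darts are its oriented edges, $x$ (or $x'$) reverses an edge, and $m$ rotates an edge about its initial puncture. The length of a cycle of $m$ is the \emph{valence} of the puncture.
\item The cusps of $P$ are annular, and we call them \emph{strings}. A string joins two punctures of the same valence $k$, and its section is a flat annulus of circumference $k$ and height $\ell$. For $Q_3$ and $Q_5$, a string joins the puncture of a dart $d$ to that of $\tau d$. For the other polyhedra, it joins the puncture of $d$ on the $x$-side to the puncture of $d$ on the $x'$-side.
\end{enumerate}

Attaching a $2$-handle along each annulus gives a compact manifold $\overline P$, in which the strings become properly embedded arcs.

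\begin{defn}
A piece $P$ is a \emph{tangle} if $\overline P$ is simply connected and its boundary consists of spheres.
\end{defn}

Let $K(P)$ be the $2$-complex with a vertex for each component of $\partial P$, an edge for each string, and a $2$-cell for each cycle of $r$. The boundary of the $2$-cell is read from the darts $d$ of the cycle, in order. For $Q_3$ and $Q_5$ it crosses the string from $d$ to $\tau d$. For the other polyhedra it goes to the $x'$-side along the string of $d$ and returns along the string of $x'd$.

\begin{prop}\label{prop:pi1}
If $\partial P$ consists of punctured spheres, then $\pi_1(\overline P)\cong\pi_1(K(P))$.
\end{prop}

\begin{proof}
Take the cover of the presentation complex of (\ref{eq:relations}) corresponding to $\Gamma$, and attach a disc along each cycle of $m$. The result has fundamental group $\pi_1(\overline P)$. The discs, together with the cells involving only $m$ and $x$, form one simply connected subcomplex for each sphere on the $x$-side. The same holds for $x'$. Up to homotopy we can replace each of these subcomplexes by a vertex. When $x'$ is present the two families intersect in the discs, which become edges. When $\tau$ is present, the relations $\tau^2=(\tau m)^2=1$ identify all the $\tau$-edges along one string. The remaining $2$-cells are those of $K(P)$.
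\end{proof}

\begin{prop}\label{prop:link}
Glue finitely many tangles in the pattern of a tree, by isometries between their boundary components, so that no boundary is left. The result is a hyperbolic link complement in $S^3$, and the link is the union of the strings.
\end{prop}

\begin{proof}
The gluing produces a complete hyperbolic manifold of finite volume, because the annuli fit together into flat cusp sections. The manifolds $\overline P$ glue to a closed $3$-manifold, which is simply connected by van Kampen's theorem. It is $S^3$ by the Poincar\'e conjecture, proved by Perelman.
\end{proof}

\section{Tangles with totally geodesic boundary}\label{sec:tangles}

All our spheres have twelve punctures: two \emph{poles} $N,S$ of valence $25$, and ten punctures $s\in\ZZ/10$ of valence $1$. The darts are $N_j,S_j$ for $j\in\ZZ/25$ and $u_s$ for $s\in\ZZ/10$, with
\[ m(N_j)=N_{j+1},\qquad m(S_j)=S_{j-1},\qquad m(u_s)=u_s. \]
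We specify the edge-reversing involution by a \emph{diagram} with two cyclic rows, whose entries in column $j$ stand for $N_j$ and $S_j$. The involution exchanges equal letters, exchanges matching brackets, and exchanges $u_s$ with the entry $s$. Table \ref{tab:spheres} defines three surfaces in this way.

\begin{table}[htbp]
\[
\setlength{\arraycolsep}{2.7pt}
\begin{array}{cc|*{25}{c}}
& &0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21&22&23&24\\ \hline
\Sigma&N& a&(&0&)&b&c&(&2&)&d&e&(&4&)&f&g&(&6&)&h&i&(&8&)&j\\
&S& a&b&(&1&)&c&d&(&3&)&e&f&(&5&)&g&h&(&7&)&i&j&(&9&)\\ \hline
\Sigma_1&N& a&(&0&)&b&c&(&2&)&d&e&(&4&)&f&g&h&(&7&)&i&j&(&9&)\\
&S& a&b&(&1&)&c&d&(&3&)&e&f&(&5&)&g&(&6&)&h&i&(&8&)&j\\ \hline
\Sigma_2&N& a&b&(&3&)&c&d&(&5&)&e&[&(&7&)&(&6&)&]&f&(&8&)&g&h\\
&S& (&0&)&]&a&(&2&)&b&c&(&4&)&d&e&f&g&(&9&)&h&[&(&1&)
\end{array}
\]
\caption{Three spheres. In the last row the square brackets join columns $21$ and $3$.}\label{tab:spheres}
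\end{table}

Each diagram is a picture of a triangulated sphere. The letters are edges from $N$ to $S$. Between two consecutive ones lies exactly one outermost loop, based at one of the poles. This loop encloses either one puncture or two smaller loops.

\begin{lemma}\label{lemma:ico}
The hyperbolic surface $\Sigma$ has an isometry $g$ which fixes the punctures $0$ and $5$ and permutes the others as
\[ g=(N\ 1\ 8\ 2\ 9)(S\ 6\ 3\ 7\ 4). \]
\end{lemma}

\begin{proof}
Shifting the diagram by five columns is a rotation of $\Sigma$ of order $5$. The quotient is a triangulated sphere with valences $5,5,1,1$. The same triangulation is the quotient of the icosahedron by a rotation of order $5$. So this surface is $\HH^2/\Gamma_1(5)$. Its five-fold cyclic cover branched at the punctures of valence $5$ is $\Sigma$. The one branched at the punctures of valence $1$ is the icosahedral sphere $\HH^2/\Gamma(5)$. The map $z\mapsto-1/(5z)$ normalises $\Gamma_1(5)$ and exchanges these two pairs of punctures. Hence $\Sigma$ is isometric to the icosahedral sphere, with $N$ and $S$ antipodal.

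The map $N_j\mapsto S_{j+1}$, $S_j\mapsto N_{j+4}$, $u_s\mapsto u_{s+1}$ is an orientation-reversing symmetry of the diagram. It exchanges the poles, and its square is the rotation through $2\pi/5$. It is therefore the rotary reflection of the icosahedron through $\pi/5$. So the punctures $0,1,\dots,9$ follow each other along the equatorial zigzag, and $s$ is antipodal to $s+5$.

The horocycles of length one about $N$ and $0$ are at distance $\log(25\cdot1)$ along the edge joining them. In $\HH^2/\Gamma(5)$ this distance occurs only along the edges of the icosahedron. So $N$ is adjacent to the even punctures. The neighbours of $0$ are then $N,8,9,1,2$, in cyclic order, and $g$ is the rotation about $0$ by three steps.
\end{proof}

\begin{rem}\label{rem:criterion}
In each piece below, the strings through the poles form a single cycle $\lambda$ in $K(P)$ which contains every vertex. To see that $P$ is a tangle it suffices, by Proposition \ref{prop:pi1}, to check two things. First, some $2$-cell is attached along a loop in $\lambda$ of degree $\pm1$. Second, each of the other strings is crossed exactly once by some $2$-cell whose boundary otherwise lies in $\lambda$.
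\end{rem}

We begin with two tangles in a ball and one in $S^2\times I$.

\begin{prop}\label{prop:TDB}
The following data define tangles.
\begin{enumerate}
\item $\calT$, of type $Q_3$, with boundary $\Sigma$ and with $\tau(N_j)=S_{j-7}$, $\tau(u_s)=u_{s+5}$.
\item $\calD$, of type $Q_5$, with boundary $\Sigma_2$ and with $\tau(N_j)=S_{j-6}$. On the darts $u_s$, the involution $\tau$ exchanges the pairs of indices
\begin{equation}\label{eq:dodeca}
\{0,1\},\quad\{2,9\},\quad\{3,4\},\quad\{5,8\},\quad\{6,7\}.
\end{equation}
\item $\calB$, of type $Q'_2$, with $x$ given by the diagram $\Sigma_1$ and $x'$ by the diagram $\Sigma_2$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first two cases $\tau$ inverts $m$ and preserves no puncture, so $\tau$ and $\tau m$ are involutions without fixed points. We list the orbits of $\langle\tau,x\rangle$ as cyclic sequences in which $\tau$ and $x$ alternate, starting with $\tau$. For $\calT$ they are
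\[ (u_5,u_0,N_2,S_{20},N_{20},S_{13}),\qquad (N_1,S_{19},S_{17},N_{24},S_{21},N_3) \]
and their shifts by multiples of five columns. For $\calD$ they are
\[
\begin{array}{l}
(u_0,u_1,S_{23},N_4,N_2,S_{21},S_3,N_9,N_7,S_1),\\
(u_2,u_9,S_{18},N_{24},S_{20},N_1,S_8,N_{14},N_{12},S_6),\\
(u_4,u_3,N_3,S_{22},S_{24},N_5,S_9,N_{15},N_{17},S_{11}),\\
(u_5,u_8,N_{21},S_{15},N_{19},S_{13},N_6,S_0,S_2,N_8),\\
(u_6,u_7,N_{13},S_7,S_5,N_{11},N_{18},S_{12},S_{10},N_{16}),\\
(N_0,S_{19},S_{17},N_{23},S_{16},N_{22},N_{20},S_{14},N_{10},S_4).
\end{array}
\]
Thus all cycles of $x\tau$ have length $3$ and $5$ respectively. The last orbit in each list runs along $\lambda$ with degree $1-1-1=-1$ and $1-1-1+1+1=1$ respectively. The orbits containing darts $u_s$ give the second condition of Remark \ref{rem:criterion}.

For $\calB$ the orbits of $\langle x,x'\rangle$, with $x$ applied first, are
\[
\begin{array}{lll}
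(u_0,N_2,N_4,S_1), & (u_5,S_{13},N_6,N_8), & (N_0,S_0,S_2,S_4),\\
(u_1,S_3,S_{21},S_{23}), & (u_6,S_{17},S_{19},N_{16}), & (N_5,S_5,S_7,S_9),\\
(u_2,N_7,N_9,S_6), & (u_7,N_{18},N_{11},N_{13}), & (N_{10},S_{10},S_{12},S_{14}),\\
(u_3,S_8,N_1,N_3), & (u_8,S_{22},S_{24},N_{21}), & (N_{15},S_{15},N_{19},N_{17}),\\
(u_4,N_{12},N_{14},S_{11}), & (u_9,N_{23},S_{16},S_{18}), & (N_{20},S_{20},N_{24},N_{22}).
\end{array}
\]
So all cycles of $xx'$ have length $2$. An orbit in the third column goes once around $\lambda$, and the first two columns give the second condition.
\end{proof}

\begin{rem}
The tangle $\calT$ is a five-fold cyclic cover of the octahedral tangle $S$ of \cite{CD2}, and $\calB$ is a variation on their cuboctahedral tangle $T_0$. The tangle $\calD$ is a right-angled ideal icosidodecahedron with its pentagons paired. Unlike those of $\calT$, its strings do not join $s$ to $s+5$.
\end{rem}

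For the two remaining tangles we rename the darts of $\Sigma$. Call the puncture $s$ \emph{northern} or \emph{southern} according to the row in which it appears. If it appears in column $j$, set
\[
(\alpha_s,\beta_s,\gamma_s,\delta_s,\epsilon_s)=
\begin{cases}(N_{j-2},N_{j-1},N_j,N_{j+1},N_{j+2}) & \text{if $s$ is northern},\\ (S_{j-1},S_j,S_{j+1},S_{j+2},S_{j+3}) & \text{if $s$ is southern}.\end{cases}
\]
For northern $s$, the permutation $xm$ has the two cycles
\begin{equation}\label{eq:triangles}
(\gamma_s,\beta_s,u_s),\qquad(\delta_s,\epsilon_{s-1},\alpha_s).
\end{equation}
For southern $s$ it has their inverses. We call these the \emph{small} and the \emph{large} triangle of $s$. Given $x'$, consider the trivalent ribbon graph whose vertices are these triangles and whose edges are the cycles of $x'$. Its faces are the cycles of $r=xmx'$.

\begin{prop}\label{prop:S}
There is a tangle $\calS$ of type $Q'_7$ whose $x$-side is $\Sigma$ and which has an orientation-reversing isometric involution $\theta$ with the following properties. It exchanges the two sides, it permutes the strings as
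\[ \iota=(N\ S)(1\ 9)(2\ 8)(3\ 7)(4\ 6), \]
and it acts by a glide reflection on the annulus of each of the strings $0$ and $5$.
\end{prop}

\begin{proof}
Define a permutation of the darts by $\theta(N_j)=S_{6-j}$, $\theta(S_j)=N_{7-j}$ and $\theta(u_s)=u_{-s}$. Then $\theta^2=m$. Set $x'=\theta^{-1}x\theta$, so that the $x'$-side is another copy of $\Sigma$. Explicitly, $x'$ is
\[ \gamma_s\lr\epsilon_s,\qquad \beta_s\lr\alpha_{s+1},\qquad u_s\lr\delta_{s+1}. \]
It maps the small triangle of $s$ to the large triangle of $s+1$ and reverses the cyclic order. So each component of the ribbon graph is a planar theta graph, and all cycles of $r$ have length $2$. The face bounded by the first two of these edges meets one pole three times and the other once, so it goes once around $\lambda$. Each of the other two faces crosses the string $s$ once. Hence $\calS$ is a tangle.

The glide reflection $(\xi,\eta)\mapsto(\xi-1/2,\ell-\eta)$ has square $m$ and conjugates $x'$ to $x$. It therefore normalises $W^+$ and preserves $\widetilde P$. The permutation $\theta$ satisfies the same relations, so it extends the action on the darts to the group generated by $W^+$ and the glide reflection. Take $\Gamma$ to be the stabiliser of $u_0$. As $\theta$ fixes $u_0$, the glide reflection normalises $\Gamma$ and has its square in $\Gamma$. It descends to the required involution, and the same description applies at $u_5$.
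\end{proof}

The last tangle has four boundary components. Take $\Sigma$ and a second copy $\overline\Sigma$, whose punctures $\bar s$ are renumbered by a shift of one, so that the odd ones are northern. For each $s\in\ZZ/10$, one of the punctures $s,\bar s$ is northern and the other is southern. Let $s^+$ be the northern one if $0\le s\le5$ and the southern one if $6\le s\le9$, and let $s^-$ be the other. We put the same signs on their darts. On these $120$ darts, define $x'$ by
\begin{equation}\label{eq:R}
\begin{array}{lll}
\alpha_s^+\lr\alpha_s^-,\qquad & \beta_s^+\lr\delta_s^+,\qquad & \gamma_s^+\lr u_{s-1}^-,\\[2pt]
\epsilon_s^+\lr\beta_s^-, & \gamma_s^-\lr\epsilon_s^-, & \delta_s^-\lr u_s^+.
\end{array}
\end{equation}

\begin{prop}\label{prop:R}
These data define a tangle $\calR$ of type $Q'_{11}$. Its $x$-side is $\Sigma\sqcup\overline\Sigma$, and its $x'$-side consists of two copies of $\Sigma_1$. The first copy has poles $N,\bar S$ and the second has poles $\bar N,S$. Their punctures $0,\dots,9$ are joined by strings to the following punctures of the $x$-side, in order:
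\[ \bar9,\,0,\,1,\,2,\,3,\,4,\,5,\,\bar6,\,\bar7,\,\bar8 \qquad\text{and}\qquad \bar0,\,\bar1,\,\bar2,\,\bar3,\,\bar4,\,\bar5,\,6,\,7,\,8,\,9. \]
\end{prop}

\begin{proof}
In the diagram of $x'$, the five darts at the pole of $s^+$ read $a\,(\,u^-_{s-1}\,)\,b$. The five at the pole of $s^-$ read $a\,b\,(\,u_s^+\,)$. Letting $s$ run through $0,2,4,6,8$ gives the diagram $\Sigma_1$, and so does letting $s$ run through $1,3,5,7,9$. This also gives the two lists.

Fix $s$ and number four triangles as follows: $1$ is the small triangle of $s^+$, $2$ is the large triangle of $s^+$, $3$ is the large triangle of $s^-$, and $4$ is the small triangle of $(s-1)^-$. By (\ref{eq:R}) they form a component of the ribbon graph. Suppose that $s^+$ is northern. By (\ref{eq:triangles}), the neighbours of $1,2,3$ have the cyclic orders $(4,2,3)$, $(1,4,3)$, $(1,2,4)$.

If $(s-1)^-$ lies on the same sphere as $s^+$, then it is southern, and its darts $\beta,\gamma,u$ lead to $3,2,1$. Otherwise it is northern, and its darts $\gamma,\beta,u$ lead to $3,2,1$. In both cases the order at $4$ is $(3,2,1)$, and the component is the planar graph of a tetrahedron. If $s^+$ is southern, all the orders are reversed. So all cycles of $r$ have length $3$.

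The face $234$ has the edges $\alpha_s^+\alpha_s^-$, $\epsilon_{s-1}^+\beta_{s-1}^-$ and $\gamma_{s-1}^-\epsilon_{s-1}^-$. The first two pass from $\Sigma$ to $\overline\Sigma$, or back, through different copies of $\Sigma_1$. The third goes out and back along one string. So this face goes once around $\lambda$. Apart from darts at the poles, the face $123$ involves only $u_s^+$, and the face $124$ only $u^-_{s-1}$. Remark \ref{rem:criterion} now applies.
\end{proof}

Glue $\calD$ to $\calB$ along $\Sigma_2$. The result has boundary $\Sigma_1$, and its strings join the two poles and the pairs (\ref{eq:dodeca}). Attach one copy of it to each copy of $\Sigma_1$ in $\partial\calR$, and attach $\calT$ to $\overline\Sigma$. All these gluings identify the diagrams. Call the resulting manifold $\calC$. Its boundary is $\Sigma$.

\begin{prop}\label{prop:cap}
The strings in $\calC$ fit together into six arcs, with no closed component. These arcs join the punctures of $\Sigma$ according to the pairing
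\[ \mu:\qquad \{N,S\},\quad\{0,1\},\quad\{2,3\},\quad\{4,9\},\quad\{5,8\},\quad\{6,7\}. \]
\end{prop}

\begin{proof}
We combine (\ref{eq:dodeca}) with the lists in Proposition \ref{prop:R}. Through the first copy of $\Sigma_1$ we get the connections $N\bar S$, $\bar90$, $1\bar8$, $23$, $4\bar7$, $5\bar6$. Through the second we get $\bar NS$, $\bar0\bar1$, $\bar29$, $\bar3\bar4$, $\bar58$, $67$. The tangle $\calT$ joins $\bar N$ to $\bar S$ and $\bar s$ to $\overline{s+5}$. The arcs are therefore
\[ (N,\bar S,\bar N,S),\quad (0,\bar9,\bar4,\bar3,\bar8,1),\quad (2,3),\quad (4,\bar7,\bar2,9),\quad (5,\bar6,\bar1,\bar0,\bar5,8),\quad (6,7). \]
They visit every puncture of $\overline\Sigma$, so they use every string.
\end{proof}

\section{Pieces and hyperbolic $4$-manifolds}\label{sec:embedding}

In this section we prove the following:

\begin{teo}\label{teo:embed}
Let $M$ be a connected, orientable manifold obtained from finitely many pieces by gluing all their boundary components in pairs, by arbitrary isometries. Then $M$ is geodesically embedded.
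\end{teo}

We add a third horizontal coordinate $\zeta$ and identify $\HH^3$ with $H=\{\zeta=0\}\subset\HH^4$. Planes of $H$ extend to hyperplanes orthogonal to $H$, which keep their names. Let $H'=\{\zeta=1/2\}$.

A finitely generated discrete group is \emph{geometrically finite} if a neighbourhood of its convex core has finite volume \cite{Bow}. A subgroup is \emph{separable} if it is an intersection of subgroups of finite index.

\begin{lemma}\label{lemma:lattice}
For each of the five polyhedra there is a lattice $\Lambda<\mathrm{Isom}(\HH^4)$ which contains the reflections in all its faces and in $H,H'$, and whose geometrically finite subgroups are separable.
\end{lemma}

\begin{proof}
First consider the polyhedra other than $Q_5$. Choose normal vectors of square length $2$ for all these hyperplanes, except that for $Q'_2,Q'_7,Q'_{11}$ we give those of $F$ and $F'$ square length $8\ell^2$. Then all the numbers $2\langle v,w\rangle/\langle v,v\rangle$ are integers. So the reflections preserve a lattice in a rational quadratic space of signature $(4,1)$, and they lie in an arithmetic lattice of simplest type. In such a lattice geometrically finite subgroups are separable, by Bergeron, Haglund and Wise \cite{BHW} (see also \cite[Section 2.3]{KRiS}).

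For $Q_5$, let $q=(1/2,\cos(\pi/5),1/2)$. Consider the box with opposite corners $0$ and $q$, whose walls are $B,C,F,T,H,H'$. Let $E$ be the hemisphere centred at $q$ with squared radius $|q|^2-1=\cos^2(\pi/5)-1/2<1/4$. It is orthogonal to $A$ and to the three walls through $q$, and it misses the other three walls.

A point $v$ of the box satisfies $v\cdot q\ge|v|^2$, with equality only at the corners, and no corner has $|v|=1$. Hence $|v|\ge1$ implies $|v-q|^2<|q|^2-1$. So the region over the box and above $A$ and $E$ is a Coxeter polytope of finite volume, whose only ideal vertex is $\infty$. Let $\Lambda$ be its reflection group.

The Coxeter diagram of $\Lambda$ has no connected affine subdiagram with three or more nodes. By \cite{CM}, $\Lambda$ therefore acts cocompactly on its Niblo--Reeves cube complex. By \cite{HW}, a torsion-free subgroup of finite index acts on this complex with special quotient. Passing to a smaller subgroup, we may assume that its cusp groups are abelian.

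Now we use \cite[Theorem 1.3]{CDW}. It says that if the fundamental group of a compact, virtually special cube complex is hyperbolic relative to finitely generated abelian subgroups, then its relatively quasiconvex subgroups are virtual retracts. Geometrically finite subgroups are relatively quasiconvex \cite{Hr}, and virtual retracts of residually finite groups are separable. Separability of geometrically finite subgroups then passes to the finite extension $\Lambda$.
\end{proof}

Write $\pi_X$ for the nearest point projection onto a closed convex set $X\subset\HH^4$. There is a constant $\kappa$ such that
\begin{equation}\label{eq:kappa}
d(\pi_Xp,\pi_Xq)\ge\kappa\ \Longrightarrow\ [p,q]\text{ passes within distance $1$ of both }\pi_Xp\text{ and }\pi_Xq .
\end{equation}
Apply this to the segment from $q$ to $\pi_Vq$, all of whose points project to $\pi_Vq$. For any two hyperplanes $V,V'$ we get
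\begin{equation}\label{eq:behrstock}
d(\pi_{V'}q,\pi_{V'}(V))\ge\kappa\ \Longrightarrow\ d(\pi_Vq,\pi_V(V'))\le1 .
\end{equation}
Projection arguments of this kind are familiar from \cite{BBF}.

\begin{proof}[Proof of Theorem \ref{teo:embed}]
We shall embed each piece in a $4$-manifold with geodesic boundary, in such a way that the gluing maps extend. Fix a piece $P=\widetilde P/\Gamma$ and its lattice $\Lambda$. Let $\calV$ be the family of hyperplanes which extend the boundary planes of $\widetilde P$.

\smallskip
\emph{Step 1: removing torsion.} We argue as in \cite{KRS}. The group $W$ is an amalgam of two finite groups, so $\Gamma$ is free. Its subgroups of finite index are geometrically finite, hence separable in $\Lambda$. The closure of $\Gamma$ in the profinite completion of $\Lambda$ is thus a free profinite group, and in particular it is torsion-free.

The non-trivial torsion elements of $\Lambda$ lie in finitely many conjugacy classes of the completion. These classes are compact and miss the closure of $\Gamma$. So $\Gamma$ lies in a torsion-free subgroup $\Lambda_0<\Lambda$ of finite index, which we take to be orientation-preserving.

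\smallskip
\emph{Step 2: thickening the strings.} Let $c\in W\cdot\infty$, and let $k$ be the valence of the corresponding string. Move $c$ to $\infty$ by an element of $W$. In these coordinates let $U_c^\pm=\{\pm\zeta>nk\}$, and let $\sigma_c$ be the translation by $2nk$ in the direction $\zeta$. The unit translation $H'H$ lies in $\Lambda$. We can therefore fix one integer $n\ge2$ such that $\sigma_c\in\Lambda_0$ for all $c$ and all pieces.

The $W$-translates of the horoball $\{t>1\}$ are disjoint. So for $c\ne\infty$ the half-spaces $U_c^\pm$ have Euclidean diameter at most $1/n$, and they touch $\partial H$. The members of $\calV$ not passing through $\infty$ are hemispheres of radius less than $1$ centred on $\partial H$. It follows that half-spaces at distinct points $c$ are a definite distance apart. Moreover $U_c^\pm$ meets only the two members of $\calV$ through $c$, and it meets them orthogonally.

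Let $\Omega$ be the complement of all the $U_c^\pm$, and let $G_1<\Lambda_0$ be generated by $\Gamma$ and all the $\sigma_c$. By Poincar\'e's polyhedron theorem, $\HH^4/G_1$ is obtained from $\Omega/\Gamma$ by pairing its faces with the parabolics $\sigma_c$. This has three consequences.
\begin{itemize}
\item The hyperplanes in $G_1\calV$ are pairwise disjoint.
\item The stabiliser $K_V$ of $V\in\calV$ in $G_1$ is generated by its stabiliser in $\Gamma$ and by the $\sigma_c$ with $c\in\partial V$.
\item The piece $P$ embeds in $\HH^4/G_1$ together with disjoint hypersurfaces $V/K_V$, one for each component of $\partial P$, which meet $P$ only in that component.
\end{itemize}

Let $\calH\supset\widetilde P$ be the convex hull of the limit set of $G_1$. We claim that for all large $R$:
\begin{enumerate}
\item[(a)] $\calH\cap\Omega$ lies within distance $R$ of $\widetilde P$;
\item[(b)] for $V\in\calV$, the projection $\pi_V$ maps $\calH$, and every hyperplane of $G_1\calV$ other than $V$, into
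\[ E_V=K_V\cdot\{p\in V\cap\Omega:\ d(p,H)\le R\}. \]
\end{enumerate}
To see this, let $\Omega_0=\Omega\cap\pi_H^{-1}(\widetilde P)$. The set $G_1\Omega_0$ is the convex region bounded by $G_1\calV$, so it contains $\calH$. Deep in a cusp, all points of $\Omega_0$ are within distance $1$ of $\widetilde P$. Hence the ideal points of $\Omega_0$ outside $\partial H$ form a set which is compact modulo $\Gamma$.

Each of these ideal points has a neighbourhood covered by at most two translates of the closure of $\Omega$. So it is not a limit point, and a smaller neighbourhood misses $\calH$. If the point lies in $\partial V$, we can take this neighbourhood to be a half-space orthogonal to $V$ which meets no other hyperplane of $G_1\calV$. By compactness, these neighbourhoods cover all points of $\Omega_0$, respectively of $V\cap\Omega$, which are far enough from $H$. This proves (a) and (b).

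By (a), the group $G_1$ is geometrically finite. We fix one $R\ge1$ for all pieces, and let $D_V$ be the closed $1$-neighbourhood of $E_V$ in $V$.

\smallskip
\emph{Step 3: matching the hypersurfaces.} Consider one gluing map. It lifts to an isometry between boundary planes, which extends to an isometry between the corresponding hyperplanes preserving the sign of $\zeta$. We use it to identify these two hyperplanes, and call them $V$.

On $V$, the translation $\sigma_c$ is orthogonal to the peripheral element of the boundary surface at $c$, and it is $2n$ times as long. This description does not depend on the piece. So the two pieces define the same group $K_V$ and the same set $D_V$.

The stabiliser of $F$ in $\Lambda$ contains the reflections in $A,B,C,H,H'$. These generate a lattice in $F$ commensurable with $\mathrm{PGL}_2(\ZZ[i])$, and the same holds for $F'$. The gluing map is an isometry between finite covers of the modular orbifold, so it lifts to an element of $\mathrm{PGL}_2(\QQ)$. Therefore the stabilisers of $V$ in the two groups $\Lambda_0$ are commensurable. Let $K$ be the intersection of their side-preserving subgroups. It is a lattice in $V$ which contains $K_V$. Since $G_1$ is separable, $K_V=K\cap G_1$ is separable in $K$.

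The quotient $D_V/K_V$ is the union of a compact set and finitely many cusps of rank two, each of which finitely covers a cusp of $V/K$. Hence the elements $h\in K$ with $d(hD_V,D_V)<\kappa$ form finitely many double cosets of $K_V$. By separability there is a subgroup $K'_V$ of finite index in $K$, containing $K_V$, such that
\begin{equation}\label{eq:deep}
d(hD_V,D_V)\ge\kappa\qquad\text{for all }h\in K'_V\setminus K_V .
\end{equation}
We use the same finite volume manifold $Y_V=V/K'_V$ for the two pieces.

\smallskip
\emph{Step 4: combining the groups.} We return to a single piece, and pick one $V\in\calV$ for each component of $\partial P$. Amalgamate $G_1$ with each $K'_V$ along $K_V$, and let $G$ be the image of this amalgam in $\Lambda_0$.

To each vertex $v$ of the Bass--Serre tree is associated a convex set $X_v$, which is a translate either of $\calH$ or of one of the hyperplanes $V$. To each edge $e$ at a hyperplane vertex is associated a translate $D_e$ of $D_V$ inside that hyperplane. By (\ref{eq:deep}), the sets $D_e$ of distinct edges at one vertex are at least $\kappa$ apart.

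We claim that if the path from a hyperplane vertex $V$ to another vertex $v$ starts with the edge $e$, then $\pi_V(X_v)\subset D_e$. For paths of length $1$ or $2$ this follows from (b). For a longer path, let $V'$ be the next hyperplane vertex. By induction, $V$ and $X_v$ project to $V'$ inside the sets of two different edges. By (\ref{eq:behrstock}), $\pi_V(X_v)$ lies within distance $1$ of $\pi_V(V')$. By (b) it lies in $D_e$.

Consequently $X_v$ and $X_w$ are disjoint whenever a hyperplane vertex lies strictly between $v$ and $w$. Together with Step 2, this shows that the space
\[ Z=P\cup\bigcup_VY_V, \]
in which each $Y_V$ is attached along one component of $\partial P$, embeds in $\HH^4/G$.

The group $G$ is geometrically finite. Indeed, let $p$ and $q$ lie in two translates of $\calH$, and let $V_1,\dots,V_j$ be the hyperplane vertices between them. By the claim and (\ref{eq:kappa}), the segment $[p,q]$ passes within distance $1$ of each point in the list
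\[ p,\ \pi_{V_1}p,\ \pi_{V_1}q,\ \pi_{V_2}p,\ \dots,\ \pi_{V_j}q,\ q. \]
Any two consecutive points of the list are within $R+1$ of a common convex set $X_v$. So $[p,q]$ stays within $R+2$ of $\bigcup_vX_v$. Hence the convex hull of the limit set of $G$ lies in a bounded neighbourhood of $\bigcup_vX_v$. Any such neighbourhood has finite volume modulo $G$, by (a) and because each $Y_V$ has finite volume.

\smallskip
\emph{Step 5: gluing.} By Lemma \ref{lemma:lattice}, $G$ is separable. By Scott's criterion \cite{Sc}, any compact subset of $\HH^4/G$ then embeds in some intermediate finite cover of $\HH^4/\Lambda_0$. Over small cusp neighbourhoods of $\HH^4/\Lambda_0$, the space $Z$ is a union of vertical rays, and the rest of $Z$ is compact. So all of $Z$ embeds in a finite cover.

Cut this cover along the $Y_V$ and keep the component containing $P$. We obtain a finite volume $4$-manifold with totally geodesic boundary, in which $P$ is a properly embedded totally geodesic hypersurface. The components of $\partial P$ lie on distinct boundary components, which are copies of the $Y_V$ and are orthogonal to $P$.

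Do this for every piece, and glue these boundary components in pairs as in Step 3. The pieces fit together into a two-sided, totally geodesic copy of $M$. Double the resulting manifold along its remaining boundary, if any. If the result is not orientable, pass to its orientable double cover, to which $M$ lifts.
\end{proof}

\section{The knot complements}\label{sec:knots}

The double of $\calS$ along its $x'$-side has two boundary components, both copies of $\Sigma$, and its strings join punctures with the same name. For $k\ge0$, let $\calC_k$ be obtained by attaching $k$ such doubles to $\calC$, one after the other, using the identity of $\Sigma$. Proposition \ref{prop:cap} holds for $\calC_k$ as well.

Glue one copy of $\calC_k$ to the $x$-side of $\calS$ using the isometry $g\colon\Sigma\to\partial\calC_k$ of Lemma \ref{lemma:ico}. Glue a second copy to the $x'$-side using $g\circ\theta$. Call the result $M_k$.

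\begin{prop}\label{prop:knot}
The manifold $M_k$ is a hyperbolic knot complement in $S^3$. It has an orientation-reversing isometric involution without fixed points.
\end{prop}

\begin{proof}
By Proposition \ref{prop:link}, $M_k$ is a hyperbolic link complement. Every component of the link passes through $\calS$. Name each string of $\calS$ after the puncture of the first copy of $\calC_k$ to which it is glued. With these names, $\theta$ permutes the strings as
\[ g\iota g^{-1}=(1\ 6)(2\ 9)(4\ 7)(3\ S)(8\ N). \]
The first copy of $\calC_k$ joins the strings according to $\mu$. The second joins them according to the image of $\mu$ under this permutation, namely
\[ \{8,3\},\quad\{0,6\},\quad\{9,S\},\quad\{7,2\},\quad\{5,N\},\quad\{1,4\}. \]
Following the two pairings alternately gives
\[ 0,\ 1,\ 4,\ 9,\ S,\ N,\ 5,\ 8,\ 3,\ 2,\ 7,\ 6,\ 0. \]
All twelve strings occur, so the link is a knot.

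The involution $\theta$ extends to $M_k$ by exchanging the two copies of $\calC_k$, and then to $S^3$. It acts by a glide reflection on the annuli of the strings $0$ and $5$, so the midpoints of these strings are isolated fixed points. By Smith theory, the fixed set of an orientation-reversing involution of $S^3$ is either a $2$-sphere or a pair of points. Hence there are no other fixed points.
\end{proof}

Rescale the cusp torus of $M_k$ so that the meridian has length $1$, and write its lattice as $\ZZ+\ZZ(r_k+it_k)$ with $t_k>0$. A string of valence $v$ contributes $\ell/v$ to $t_k$. The sum of $1/v$ over the punctures of one sphere is $252/25$, and each string has two ends. So a tangle with $b$ boundary components contributes $126\,b\ell/25$. The manifold $M_k$ contains two copies each of $\calT$ and $\calR$, four copies each of $\calD$ and $\calB$, and $4k+1$ copies of $\calS$. Therefore
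\begin{equation}\label{eq:height}
t_k=\frac{126}{25}\Bigl(4+8\sqrt2+2\sqrt5+4\sqrt{11}+(4k+1)\sqrt7\Bigr).
\end{equation}
If $t>1$, the only vectors of length one in a lattice $\ZZ+\ZZ(r+it)$ are $\pm1$. The corresponding torus then has an orientation-reversing isometry only if $2r\in\ZZ$. In particular $2r_k\in\ZZ$.

We can now prove Theorem \ref{teo:main} in a more precise form.

\begin{teo}
For every $k\ge0$, the knot complement $M_k$ geometrically bounds. If $k\ne k'$, then $M_k$ and $M_{k'}$ are not commensurable.
\end{teo}

\begin{proof}
By Theorem \ref{teo:embed}, $M_k$ is geodesically embedded in an orientable manifold $X$. We conclude as in \cite[Lemma 4.2]{Sl}. Cut $X$ along $M_k$, and take the quotient of one of the two new boundary components by the involution of Proposition \ref{prop:knot}. The component containing the other one is an orientable, complete, finite volume hyperbolic $4$-manifold with totally geodesic boundary $M_k$.

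If $M_k$ and $M_{k'}$ are commensurable, their cusp lattices are commensurable up to similarity. Since $r_k$ and $r_{k'}$ are rational, this means that $it_{k'}=(a\,it_k+b)/(c\,it_k+d)$ for an invertible rational matrix. Comparing real and imaginary parts, we get $b=-c\,t_kt_{k'}$ and $d\,t_{k'}=a\,t_k$. So one of $t_kt_{k'}$ and $t_{k'}/t_k$ is rational. Square roots of distinct squarefree integers are linearly independent over $\QQ$. By (\ref{eq:height}), the product is never rational, and the ratio is rational only if $k=k'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:second}]
The map $N_j\mapsto N_{4-j}$, $S_j\mapsto S_{1-j}$, $u_s\mapsto u_{-s}$ is a reflection of the diagram $\Sigma$. It carries $\calT$ to a tangle $\calT^*$ with $\tau(N_j)=S_{j+4}$ and $\tau(u_s)=u_{s+5}$. Let $M_k^*$ be obtained from $M_k$ by replacing one copy of $\calT$ with $\calT^*$. The strings are joined as before, so $M_k^*$ is a hyperbolic knot complement. It is geodesically embedded by Theorem \ref{teo:embed}. The volume of $M_k^*$ increases with $k$, so these manifolds are distinct.

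In a tangle of type $Q_3$, the segments of the cusp section orthogonal to the meridians join each dart $d$ to $\tau d$. Replacing $S_{j-7}$ by $S_{j+4}$ therefore twists the cusp torus by $11/25$ of a meridian. The cusp lattice of $M_k^*$ is thus $\ZZ+\ZZ(r_k\pm\frac{11}{25}+it_k)$, and the torus has no orientation-reversing isometry. By \cite[Section 2.2]{KRR}, the cusp torus of a one-cusped manifold which geometrically bounds must have such an isometry.
\end{proof}

\begin{rem}
The reflections in the faces of the five polyhedra, and the lifts of all the gluing maps, are defined over the field $L=\QQ(i,\sqrt2,\sqrt5,\sqrt7,\sqrt{11})$. So the holonomy of $M_k$ lies in $\mathrm{PGL}_2(L)$, and its invariant trace field lies in $L$. For a knot in $S^3$ this field equals the trace field \cite[Corollary 4.2.2]{MR}. Hence there are infinitely many knot complements whose trace fields have bounded degree, which answers a question raised in \cite{CD1}.
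\end{rem}

\begin{rem}
The knots are explicit, but the $4$-manifolds come from separability. In contrast with \cite{Sl}, we obtain no upper bound on their volumes.
\end{rem}

We do not have a characterisation of the knots whose complements bound. The known examples all rely on an orientation-reversing involution, which suggests the following:

\begin{quest}
Is there a chiral hyperbolic knot whose complement geometrically bounds?
\end{quest}

\end{document}
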